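\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calF}{\mathcal F}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\HH}{\mathfrak H}
\newcommand{\p}{\mathfrak p}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
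\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Non-vanishing central values for twists of large conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a primitive Dirichlet character of conductor $q>1$ and let $k$ be an even integer with $\chi(-1)=(-1)^{k/2}$. We prove that some cuspidal eigenform of level one and weight $k$ has a non-zero central $L$-value when twisted by $\chi$, as soon as $k$ exceeds an absolute constant times $(\log q)^2$. If $q\leq\exp(k^{o(1)})$, then there are $k^{1-o(1)}$ such eigenforms. We prove the same for twists by narrow class group characters of real quadratic fields. The proof uses congruences to bound the count in weight $k$ from below in terms of the counts in much smaller weights.
\end{abstract}

\maketitle

\section{Introduction}

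Fix an even integer $k\geq 4$ and a primitive Dirichlet character $\chi$ of conductor $q$. Twisting the level one cuspidal eigenforms of weight $k$ by $\chi$ gives a family of about $k/12$ $L$-functions. Most of them are expected to be non-zero at the central point, unless the functional equation forces them to vanish. The known results on this problem take $q$ fixed or bounded by a small power of $k$. To our knowledge, it has been open whether the family must contain even one non-zero central value when $q$ is an arbitrary fixed power of $k$.

Under a parity condition, we show that it does, and that $q$ may be as large as $\exp(c\sqrt k)$. The precise statements are in \S\ref{SS:main} and \S\ref{SS:real}. Earlier work is discussed in \S\ref{SS:related}.

\subsection{Background and notation}

Set $\Gamma:=\SL_2(\ZZ)$ and let $\HH$ be the upper half plane. Let $M_k$ be the space of modular forms of weight $k$ on $\Gamma$, and write $F=\sum_{m\geq0}a_m(F)e^{2\pi imz}$ for $F\in M_k$. An \defi{eigenform} is a simultaneous Hecke eigenvector with $a_1(F)=1$. The eigenforms are a basis of $M_k$ and their coefficients are real. One of them is the Eisenstein series $G_k$, with $a_m(G_k)=\sigma_{k-1}(m)$ for $m\geq1$, and the others are cuspidal.

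Let $L(F,\chi,s)$ be the analytic continuation of $\sum_{m\geq1}\chi(m)a_m(F)m^{-s}$. We will study
\[
N(k,\chi):=\#\{\text{cuspidal eigenforms } f\in M_k : L(f,\chi,k/2)\neq0\}.
\]
All implicit constants are absolute. For a prime $\ell$, the localization of $\ZZ$ at $\ell$ is $\ZZ_{(\ell)}$.

\subsection{Main results}\label{SS:main}

\begin{thm}\label{T:main}
There is an absolute constant $C>0$ with the following property. Let $\chi$ be a primitive Dirichlet character of conductor $q>1$, and let $k\geq4$ be an even integer with $\chi(-1)=(-1)^{k/2}$. Then for every integer $s\geq1$,
\[
N(k,\chi)\geq\frac{k^{1-2^{-s}}}{(C\log(qk))^{2s-1}}-1.
\]
\end{thm}

There is no average over $k$ or $\chi$, and no restriction on the order of $\chi$.

\begin{cor}\label{C:main}
Let $k$ and $\chi$ be as in Theorem~\ref{T:main}.
\begin{enumerate}
\item\label{C:i} There is an absolute constant $C'$ such that $N(k,\chi)\geq1$ whenever $k\geq C'(\log q)^2$.
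\item\label{C:ii} For each $\epsilon>0$, there is a $\delta>0$ such that $N(k,\chi)\geq k^{1-\epsilon}$ whenever $q\leq\exp(k^\delta)$ and $k$ is large in terms of $\epsilon$.
\item\label{C:iii} For each $A>0$, we have $N(k,\chi)\geq k\exp(-3(\log\log k)^2)$ whenever $q\leq k^A$ and $k$ is large in terms of $A$.
\end{enumerate}
\end{cor}
\begin{proof}
For (\ref{C:i}), take $s=1$. For (\ref{C:ii}), choose $s$ with $2^{-s}<\epsilon/2$ and set $\delta=\epsilon/(8s)$. For (\ref{C:iii}), take the least $s$ with $2^s\geq\log k$ and use that $2/\log2<3$.
\end{proof}

\begin{remark}
For quadratic $\chi$ the parity condition is necessary, since the sign of the functional equation is $(-1)^{k/2}\chi(-1)$. We prove nothing about non-real characters of the other parity. We also do not obtain a positive proportion of the eigenforms.
\end{remark}

\subsection{Real quadratic fields}\label{SS:real}

Let $E$ be a real quadratic field of discriminant $D$, and now let $\chi$ be a character of the narrow class group of $E$. Let $\mathfrak d$ be the class of the ideal $(\sqrt D)$; it has order at most $2$. For a cuspidal eigenform $f\in M_k$, let $L(f,\chi,s)$ be the $L$-function of the base change of $f$ to $E$ twisted by $\chi$, normalized to have center $k/2$. Define $N(k,\chi)$ as before.

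\begin{thm}\label{T:real}
There is an absolute constant $C>0$ such that for every even $k\geq4$ with $\chi(\mathfrak d)=(-1)^{k/2}$ and every integer $s\geq1$,
\[
N(k,\chi)\geq\frac{k^{1-2^{-s}}}{(C\log(Dk))^{2s-1}}-1.
\]
\end{thm}

In particular, Corollary~\ref{C:main} holds in this setting with $D$ in place of $q$.

\begin{example}
Let $D_1$ and $D_2$ be coprime fundamental discriminants of sign $(-1)^{k/2}$ with $D:=D_1D_2>1$. The corresponding genus character $\chi$ satisfies $\chi(\mathfrak d)=(-1)^{k/2}$ and $L(f,\chi,s)=L(f,\chi_{D_1},s)L(f,\chi_{D_2},s)$. So once $k\geq C'(\log D)^2$, there is a cuspidal eigenform of weight $k$ for which both quadratic twists have a non-zero central value.
\end{example}

\subsection{The strategy}

Write $k=2j+2$. In \S\ref{S:cycles}, we attach to $\chi$ a homology class $\zeta_j$ of $\Gamma$ whose coefficients are combinations of $j$-th powers of quadratic polynomials. The Hecke module that it generates has dimension $n_j=N(k,\chi)+1$; the extra $1$ comes from $G_k$.

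In \S\ref{S:congruences}, we show that for suitable primes $\ell$ of size about $\sqrt j$, the rule $Q^j\mapsto Q^h$ is a well-defined linear map modulo $\ell$ for all small $h\equiv j\pmod 2$. It takes $\zeta_j$ to $\zeta_h$. Different values of $h$ give different systems of eigenvalues modulo $\ell$, so their contributions to $n_j$ add up.

The Hecke module of $\zeta_h$ may lose dimension modulo $\ell$. In \S\ref{S:proof}, we use bounds for the denominators and the Galois conjugates of $\zeta_h$ to find a prime at which at most half of the total is lost. This gives
\[
n_j\geq\frac12\sum_{\substack{1\leq h\leq c\sqrt j/\log(qj)\\ h\equiv j\ (\mathrm{mod}\ 2)}}n_h .
\]
Starting from $n_h\geq1$ and applying this inequality $s$ times proves Theorem~\ref{T:main}.

\subsection{Some related results}\label{SS:related}

For the trivial character, Luo \cite{Luo} proved by the method of moments that a positive proportion of the central values are non-zero. First moments with a fixed twist are computed in \cite{JK}. Takloo-Bighash \cite{TB} used Rankin--Cohen brackets to show that $N(k,\chi)\to\infty$ for fixed quadratic twists. Xue \cite{Xue} found explicit lower bounds for quadratic $\chi$ using modular forms modulo $2$. The sequel \cite{XueII} shows that the proportion of non-zero values tends to $1$ for quadratic $\chi$ with $q=o(k)$. For those characters, this is stronger than Theorem~\ref{T:main}.

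The work closest to ours in method is that of Jiang and Zhang \cite{JZ}. By applying the theta operator modulo a prime to Eisenstein series, they show that the Siegel Poincar\'e series of large even weight $k$ and index $T$ is non-zero when $\det T\leq\exp(c\sqrt k)$. For quadratic $\chi$, Corollary~\ref{C:main}(\ref{C:i}) amounts by \cite{KZ1} to the non-vanishing of a Poincar\'e series of half-integral weight, so it is a close relative of their theorem. The new points here are the treatment of arbitrary characters and the recursion that counts the eigenforms.

The use of Eisenstein congruences to prove that twisted $L$-values are non-zero goes back to Mazur \cite{Mazur}. Changing the weight in cohomology modulo $\ell$ is a technique of Ash and Stevens \cite{AS}. The cycles of \S\ref{S:cycles} are classical. For real quadratic fields, the polynomial (\ref{E:simple}) and the Eisenstein period can be found in the work of Kohnen and Zagier \cite{KZ2}.

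\section{Homology of the modular group}\label{S:homology}

Fix an integer $j\geq1$ and set $k=2j+2$. For a commutative ring $A$, let $V_j(A)$ be the module of polynomials in $A[z]$ of degree at most $2j$. A matrix $g=\mat abcd\in\GL_2(A)$ acts on the right by
\[
(P|g)(z):=\det(g)^{-j}(cz+d)^{2j}P(gz).
\]
Scalar matrices act trivially. For $Q\in V_1(A)$, we have $Q^j|g=(Q|g)^j$, and $Q|g$ has the same discriminant as $Q$.

\subsection{Cycles}

Let $M$ be a right $\ZZ[1/6][\Gamma]$-module on which $-I$ acts trivially. Define $C_0(M)$ and $C_1(M)$ to be the quotients of $\Div(\HH)\otimes M$ and $\Div^0(\HH)\otimes M$, respectively, by the relations $\gamma\Delta\otimes P=\Delta\otimes P|\gamma$ with $\gamma\in\Gamma$. Write $\{x,y\}$ for the divisor $(y)-(x)$. Let $H(M)$ be the kernel of the natural map $\partial\colon C_1(M)\to C_0(M)$; its elements are \defi{cycles}. The stabilizers of points of $\HH$ have order dividing $12$, so the long exact homology sequence identifies $H(M)$ with $H_1(\Gamma,M)$.

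Set $\varepsilon(x):=\sgn(\re x)$. Define $\iota\colon C_1(M)\to M$ by
\begin{equation}\label{E:iota}
\iota(\{x,y\}\otimes P):=\sum_{\gamma\in\Gamma/\{\pm I\}}\big(\varepsilon(\gamma^{-1}y)-\varepsilon(\gamma^{-1}x)\big)\,P|\gamma .
\end{equation}
A term can be non-zero only if the geodesic $\gamma(i\RR_{>0})$ meets the line segment from $x$ to $y$, so the sum is finite. Reindexing the sum shows that it respects the relations. Set $\rho:=e^{\pi i/3}$.

\begin{lemma}\label{L:iota}
For $\zeta\in H(M)$, we have $4\zeta=\{\rho^2,\rho\}\otimes\iota(\zeta)$. In particular, $\iota$ is injective on $H(M)$, and an inclusion $M\subseteq M'$ induces an injection $H(M)\to H(M')$.
\end{lemma}
\begin{proof}
The identification with $H_1(\Gamma,M)$ also holds with $\HH$ replaced by the orbit $\Gamma\rho$. So $\zeta$ can be represented using points of this orbit. The group $\Gamma$ is generated by $S:=\mat0{-1}10$ and the stabilizer of $\rho$, and $S$ swaps $\rho$ and $\rho^2$. Hence $\Div^0(\Gamma\rho)$ is generated over $\ZZ[\Gamma]$ by $\{\rho^2,\rho\}$, and $\zeta=\{\rho^2,\rho\}\otimes P$ for some $P$. Since $\{\rho^2,\rho\}\otimes P|S=-\zeta$, we may replace $P$ by $(P-P|S)/2$ and assume that $P|S=-P$. Only $\gamma=I$ and $\gamma=S$ contribute to (\ref{E:iota}), so $\iota(\zeta)=2P-2P|S=4P$.
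\end{proof}

\subsection{Hecke operators}

Take an integer $m\geq1$ and suppose that the action on $M$ extends to $\GL_2(\ZZ[1/m])$. The Hecke operator $T_m$ on $H(M)$ is induced by
\[
T_m(\{x,y\}\otimes P):=\sum_\delta\{\delta x,\delta y\}\otimes P|\delta^{-1},
\]
where $\delta$ runs over the integer matrices $\mat ab0d$ with $ad=m$ and $0\leq b<d$. It is functorial in $M$.

For $F\in M_k$ and $P\in V_j(\CC)$, set $\langle F,\{x,y\}\otimes P\rangle:=\int_x^yF(z)P(z)\,dz$. A change of variables shows that this is well-defined on $C_1(V_j(\CC))$, and that
\[
\langle F,T_m\zeta\rangle=m^{-j}a_m(F)\,\langle F,\zeta\rangle
\]
for every eigenform $F$. Let $\overline\zeta$ be obtained from $\zeta$ by conjugating the coefficients of the polynomials. By the Eichler--Shimura isomorphism \cite[Chapter~6]{Hida}, a basis of the dual of $H(V_j(\CC))$ is given by the linear forms $\zeta\mapsto\langle F,\zeta\rangle$ for all eigenforms $F$, together with $\zeta\mapsto\overline{\langle f,\overline\zeta\rangle}$ for all cuspidal eigenforms $f$.

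Each $\zeta\in H(V_j(\CC))$ is thus uniquely a sum $\sum_F\zeta_F$ over the eigenforms, with $T_m\zeta_F=m^{-j}a_m(F)\zeta_F$ for all $m$. We have $\zeta_F\neq0$ if and only if $\langle F,\zeta\rangle\neq0$ or $\langle F,\overline\zeta\rangle\neq0$. Let $n(\zeta)$ be the number of $F$ with $\zeta_F\neq0$.

\begin{lemma}\label{L:span}
The smallest subspace of $H(V_j(\CC))$ that contains $\zeta$ and is stable under all the $T_m$ has dimension $n(\zeta)$. It is spanned by $T_1\zeta,\ldots,T_k\zeta$.
\end{lemma}
\begin{proof}
It suffices to show that the vectors $(a_1(F),\ldots,a_k(F))$ of the eigenforms are linearly independent. Suppose that $F\in M_k$ has $a_1(F)=\cdots=a_k(F)=0$. Then $F(z)-F(2z)$ is a form of weight $k$ on $\Gamma_0(2)$ that vanishes at $\infty$ to order greater than $k/4$, so it is zero. Therefore $F$ is constant, and hence $F=0$.
\end{proof}

\subsection{Size of coefficients}

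For $P\in V_j(\CC)$, let $\|P\|$ be the largest absolute value of a coefficient.

\begin{lemma}\label{L:size}
\begin{enumerate}
\item\label{L:size i} Let $B\geq2$. If $x$ and $y$ lie in the region $|\re z|\leq B$, $\im z\geq1/B$, then $\|\iota(\{x,y\}\otimes P)\|\leq B^{O(j)}\|P\|$.
\item\label{L:size ii} For each $m\geq1$, there is an endomorphism $U_m$ of $V_j(\ZZ)$, with matrix entries of absolute value at most $(2m)^{O(j)}$, such that $4m^j\iota(T_m\zeta)=U_m(\iota(\zeta))$ for all $\zeta\in H(V_j(\CC))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\gamma=\mat abcd$ contributes to (\ref{E:iota}). The region is convex, so it meets the geodesic from $b/d$ to $a/c$. If $cd\neq0$, this is a semicircle of diameter $1/|cd|$. Hence $|c|,|d|\leq B$ and $|a/c|,|b/d|\leq B+1$. If $cd=0$, it is the vertical line over an integer of absolute value at most $B$. In both cases the entries of $\gamma$ are $O(B^2)$. There are $O(B^8)$ such matrices and each satisfies $\|P|\gamma\|\leq B^{O(j)}\|P\|$. This proves (\ref{L:size i}).

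By Lemma~\ref{L:iota}, we may take $U_m(P):=\sum_\delta\iota(\{\delta\rho^2,\delta\rho\}\otimes m^jP|\delta^{-1})$. The map $P\mapsto m^jP|\delta^{-1}$ is given by an integer matrix with entries at most $(2m)^{O(j)}$. Part (\ref{L:size ii}) now follows from (\ref{L:size i}) with $B=2m$.
\end{proof}

\section{Cycles attached to a character}\label{S:cycles}

For the rest of the paper, fix a character $\chi$ as in Theorem~\ref{T:main} or Theorem~\ref{T:real}. In the first case, set $D:=q^2$. Let $K\subseteq\CC$ be the field generated by the values of $\chi$. Let $J$ be the set of integers $j\geq1$ for which $(-1)^{j+1}$ equals $\chi(-1)$ or $\chi(\mathfrak d)$, respectively. For $j\in J$, define
\[
n_j:=N(2j+2,\chi)+1.
\]

For a prime $\ell\nmid6D$, let $\calQ$ be the set of $Q=az^2+bz+c$ in $V_1(\ZZ_{(\ell)})$ with $b^2-4ac=D$. Let $\Lambda_j$ be the $\ZZ_{(\ell)}$-span of $\{Q^j:Q\in\calQ\}$. It is stable under $\GL_2(\ZZ_{(\ell)})$. For a $\ZZ_{(\ell)}$-subalgebra $A$ of $\CC$, flatness lets us view $\Lambda_j\otimes A$ as a submodule of $V_j(A)$.

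\begin{prop}\label{P:cycles}
There are cycles $\zeta_j\in H(V_j(K))$, for $j\in J$, with the following properties.
\begin{enumerate}
\item\label{P:i} We have $n(\zeta_j)=n_j$.
\item\label{P:ii} There is a positive integer $b_j$ such that the coefficients of $b_j\iota(\zeta_j)$ lie in $\OO_K$ and all their conjugates have absolute value at most $(Dj)^{O(j)}$.
\item\label{P:iii} Take $j\in J$, a prime $\ell\nmid6D$, and a ring $A\subseteq\CC$ containing $\OO_K$ and $\ZZ_{(\ell)}$. There are finitely many $x_\nu,y_\nu\in\HH$, $c_\nu\in A$ and $Q_\nu\in\calQ$ such that for all $h\in J$ with $h\leq j$, the sum
\[
\sum_\nu\{x_\nu,y_\nu\}\otimes c_\nu Q_\nu^h
\]
lies in $H(\Lambda_h\otimes A)$ and has image $\zeta_h$ in $H(V_h(\CC))$.
\end{enumerate}
\end{prop}

\subsection{Proof of Proposition~\ref{P:cycles} for Dirichlet characters}

For $a\in\ZZ$, define $Q_a:=qz-a$ and $x_a:=(a+i)/q$. Each $Q_a$ has discriminant $D$. Sums over $a$ will run from $1$ to $q$; note that $\sum_a\chi(a)=0$. With $B_n(z)$ the Bernoulli polynomial, set
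\[
P_\chi:=-\frac{q^j}{j+1}\sum_a\chi(a)B_{j+1}(z-a/q).
\]
It satisfies
\begin{equation}\label{E:difference}
P_\chi(z)-P_\chi(z+1)=\sum_a\chi(a)Q_a^j.
\end{equation}
Define
\[
Y_\chi:=\sum_a\{x_a,x_0\}\otimes\chi(a)Q_a^j+\{x_0,x_0+1\}\otimes P_\chi
\quad\text{and}\quad \zeta_j:=Y_\chi+Y_{\overline\chi}.
\]

We first prove (\ref{P:iii}). The rational function
\[
\xi(u):=\frac{\sum_a\chi(a)u^a}{1-u^{-q}}=u^q\,\frac{\sum_a\chi(a)(1+u+\cdots+u^{a-1})}{1+u+\cdots+u^{q-1}}
\]
has a Taylor expansion at $u=1$ with coefficients in $\OO_K[1/q]$. Let $u$ act on polynomials by $P(z)\mapsto P(z-1/q)$. This operator is unipotent and equals $e^{-X/q}$, where $X=d/dz$. Since $X/(e^X-1)$ takes $z^{j+1}$ to $B_{j+1}(z)$, we have $\xi(u)Q_0^j=P_\chi$. Choose a polynomial $\sum_nc_nu^n\in\OO_K[1/q][u]$ that is congruent to $\xi(u)$ modulo $(u-1)^{j+1}$. Then $P_\chi=\sum_nc_nQ_n^j$, and the same $c_n$ work for every exponent $h\leq j$. The same applies to $\overline\chi$.

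It remains to check that $\partial\zeta_j=0$ in $C_0(\Lambda_j\otimes A)$ for all $j\in J$. By (\ref{E:difference}), we have
\[
\partial Y_\chi=-\sum_a(x_a)\otimes\chi(a)Q_a^j.
\]
The element $(x_a)\otimes Q_a^j$ depends only on $a$ modulo $q$. For $a$ prime to $q$, choose $\gamma=\mat abqd\in\Gamma$. Then $\gamma x_{-d}=x_a$ and $Q_a|\gamma=-Q_{-d}$. Since $\overline\chi(a)=\chi(-1)\chi(-d)$ and $(-1)^j\chi(-1)=-1$, we obtain
\[
(x_a)\otimes\overline\chi(a)Q_a^j=-(x_{-d})\otimes\chi(-d)Q_{-d}^j.
\]
Summing over $a$ gives $\partial Y_{\overline\chi}=-\partial Y_\chi$. This proves (\ref{P:iii}). The same computation shows that $\zeta_j\in H(V_j(K))$.

For (\ref{P:ii}), take $b_j:=q(j+1)(j+2)!$. By the von Staudt--Clausen theorem, $b_jP_\chi$ has coefficients in $\OO_K$. We have $\|b_jP_\chi\|\leq(qj)^{O(j)}$, and likewise for every conjugate of $\chi$. Now apply Lemma~\ref{L:size}(\ref{L:size i}) with $B=q$.

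We now prove (\ref{P:i}). Take an eigenform $F\in M_k$, where $k=2j+2$, and write $F=a_0(F)+F_0$. We have $\int_x^{x+1}B_{j+1}(z)\,dz=x^{j+1}$, and hence
\[
\sum_a\chi(a)\int_{x_a}^{x_0}Q_a^j\,dz+\int_{x_0}^{x_0+1}P_\chi\,dz=-\frac{q^j(i/q)^{j+1}}{j+1}\sum_a\chi(a)=0.
\]
So $a_0(F)$ does not contribute to $\langle F,Y_\chi\rangle$. The function $F_0$ has period $1$ and decays exponentially at $i\infty$. Thus (\ref{E:difference}) gives $\int_{x_0}^{x_0+1}F_0P_\chi\,dz=\sum_a\chi(a)\int_{x_0}^{i\infty}F_0Q_a^j\,dz$. With $\Phi_\chi(y):=\sum_a\chi(a)F(a/q+iy)$, we deduce that
\[
\langle F,Y_\chi\rangle=\sum_a\chi(a)\int_{x_a}^{i\infty}F_0Q_a^j\,dz=i^{j+1}q^j\int_{1/q}^\infty\Phi_\chi(y)y^j\,dy.
\]
The modularity of $F$ under the matrices $\gamma$ above gives $\Phi_{\overline\chi}(1/(q^2y))=(qy)^k\Phi_\chi(y)$. Therefore,
\[
\langle F,\zeta_j\rangle=i^{j+1}q^j\int_0^\infty\Phi_{\overline\chi}(y)y^j\,dy=\frac{i^{j+1}q^j\,j!\,\tau(\overline\chi)}{(2\pi)^{j+1}}\,L(F,\chi,k/2),
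\]
where $\tau(\overline\chi)\neq0$ is the Gauss sum. The value $L(G_k,\chi,k/2)=L(j+1,\chi)L(-j,\chi)$ is non-zero because $\chi(-1)=(-1)^{j+1}$. Since $\overline{\zeta_j}=\zeta_j$, part (\ref{P:i}) follows. \qed

\subsection{Proof of Proposition~\ref{P:cycles} for real quadratic fields}

Identify the narrow class group with the set of $\Gamma$-classes of polynomials $Q=az^2+bz+c\in V_1(\ZZ)$ of discriminant $D$. Let $(t,u)$ be the least positive solution of $t^2-Du^2=4$. The stabilizer of $Q$ in $\Gamma/\{\pm I\}$ is generated by
\[
\gamma_Q:=\begin{pmatrix}(t-bu)/2&-cu\\ au&(t+bu)/2\end{pmatrix}.
\]
The repelling and attracting fixed points $\omega_Q^-$ and $\omega_Q^+$ of $\gamma_Q$ are the roots of $Q$. Fix $x\in\HH$ and define
\[
\zeta_j:=\sum_{[Q]}\{x,\gamma_Qx\}\otimes\chi(Q)Q^j,
\]
where the sum is over representatives of the classes. Each term is a cycle since $Q|\gamma_Q=Q$, so (\ref{P:iii}) holds.

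To compute $\iota(\zeta_j)$, group the terms of (\ref{E:iota}) into cosets $\langle\gamma_Q\rangle\gamma$. The sum over a coset telescopes to $(\sgn(\gamma^{-1}\omega_Q^+)-\sgn(\gamma^{-1}\omega_Q^-))\chi(Q)(Q|\gamma)^j$. This is zero unless the roots of $Q|\gamma$ have opposite signs. Hence
\begin{equation}\label{E:simple}
\iota(\zeta_j)=\sum_{\substack{Q=az^2+bz+c\\ b^2-4ac=D,\ ac<0}}\pm2\chi(Q)Q^j.
\end{equation}
Every $Q$ in this sum has $|a|,|b|,|c|\leq D$, so (\ref{P:ii}) holds with $b_j=1$.

Let $f$ be a cuspidal eigenform of weight $k=2j+2$. Popa's formula \cite[Theorem~6.3.1]{Popa} says that $L(f,\chi,k/2)$ is a positive multiple of $|\langle f,\zeta_j\rangle|^2$. The cycle $\overline{\zeta_j}$ is the one attached to $\overline\chi$, which has the same $L$-function as $\chi$. So to prove (\ref{P:i}), we need only show that $\langle G_k,\zeta_j\rangle\neq0$.

The form $G_k$ is a non-zero multiple of $\sum_{(m,n)\neq(0,0)}(mz+n)^{-k}$. Let $Q(X,Y)$ be the binary form corresponding to $Q$. For non-zero $(m,n)\in\ZZ^2$, we have
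\[
\int_{\omega_Q^-}^{\omega_Q^+}\frac{Q(z)^j\,dz}{(mz+n)^k}=(-1)^j\frac{D^{j+1/2}\,j!^2}{(2j+1)!}\,Q(-n,m)^{-j-1}.
\]
Indeed, the action of $\SL_2(\RR)$ reduces this to the case $Q=\sqrt D\,z$, where it is a beta integral. By unfolding, $\langle G_k,\zeta_j\rangle$ is a non-zero multiple of
\[
\sum_{[Q]}\chi(Q)\sum_{v\in(\ZZ^2-\{0\})/\langle-I,\gamma_Q\rangle}Q(v)^{-j-1}.
\]
The terms with $Q(v)>0$ sum to the Hecke $L$-value $L(j+1,\chi)=L(j+1,\overline\chi)$. The class of $-Q$ is $\mathfrak d[Q]^{-1}$, so the terms with $Q(v)<0$ sum to $(-1)^{j+1}\chi(\mathfrak d)L(j+1,\chi)$. The total is $2L(j+1,\chi)$, which is non-zero by the Euler product. \qed

\section{Congruences between weights}\label{S:congruences}

Fix a prime $\ell\nmid6D$ and an integer $j\in J$. Write
\begin{equation}\label{E:te}
j=t(\ell-1)+e\quad\text{with }0\leq e<\ell-1.
\end{equation}
Throughout this section, we assume that $(\ell-1)/2\leq t\leq\ell-1$.

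Let $\p$ be a prime of $\OO_K$ dividing $\ell$, and take $h\in J$ with $2h+3<\ell$. By Proposition~\ref{P:cycles}(\ref{P:iii}), the polynomials $\iota(T_m\zeta_h)$ with $1\leq m\leq2h+2$ have $\p$-integral coefficients. Let $n_h(\p)$ be the dimension of the span of their reductions modulo $\p$. This section proves the following.

\begin{prop}\label{P:transfer}
Let $R\geq1$ satisfy $2R+3<\ell$ and $R\leq e\leq\ell-2-R$. Then
\[
n_j\geq\sum_{h\in J,\ h\leq R}n_h(\p).
\]
\end{prop}

\subsection{Lowering the exponent}

For $Q\in\calQ$, let $\widetilde Q\in V_1(\FF_\ell)$ be its reduction. We write $(x)_n:=x(x+1)\cdots(x+n-1)$.

\begin{lemma}\label{L:lowering}
Take $h\in J$ with $h\leq e\leq\ell-2-h$. There is a $\ZZ_{(\ell)}$-linear map $\pi_h\colon\Lambda_j\to V_h(\FF_\ell)$ satisfying $\pi_h(Q^j)=\widetilde Q^h$ for all $Q\in\calQ$. It commutes with the action of $\GL_2(\ZZ_{(\ell)})$.
\end{lemma}
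\begin{proof}
Let $X$ be the set of $az^2+bz+c\in V_1(\FF_\ell)$ with $b^2-4ac=D$. We view $a$, $b$ and $c$ as functions on $X$. Let $\calF$ be the space of functions $\varphi\colon X\to\FF_\ell$ for which there is a linear map $\Lambda_j\to\FF_\ell$ that takes $Q^j$ to $\varphi(\widetilde Q)$ for all $Q\in\calQ$. The space $\calF$ is stable under $\SL_2(\FF_\ell)$.

It suffices to prove that $c^h\in\calF$. Indeed, translating then shows that $Q\mapsto Q(x)^h$ lies in $\calF$ for each $x\in\FF_\ell$. Since $2h<\ell$, interpolation shows that each coefficient of $Q^h$ lies in $\calF$, and this gives $\pi_h$. Its equivariance can be checked on the generators $Q^j$.

Set $r:=(e-h)/2$. This is an integer with $0\leq 2r<\ell-1$. Let $W$ be the space of even polynomials in $\FF_\ell[b]$ of degree at most $2r$, and define
\[
W':=\{g\in W: c^hg(b)\in\calF\}.
\]
We need to show that $1\in W'$.\\

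\noindent$\bullet$ \textbf{Step 1}: \emph{An element of $W'$.}

For $Q=az^2+bz+c\in\calQ$ with $c\neq0$, we have $Q=c\big((1+\tfrac{bz}{2c})^2-D(\tfrac{z}{2c})^2\big)$. The coefficient of $z^{2r}$ in $Q^j$ is therefore
\[
\frac{c^{j-2r}}{4^r}\sum_{n=0}^r\binom j{r-n}\binom{2j-2r+2n}{2n}(-D)^{r-n}b^{2n}=\binom jr\Big(\frac{-D}4\Big)^rc^{j-2r}g_0(b),
\]
where
\[
g_0(b):=\sum_{n=0}^r\frac{(-r)_n\,(j-r+\frac12)_n}{(\frac12)_n\,n!}\Big(\frac{b^2}D\Big)^n.
\]
This also holds when $c=0$, since $2r<j$. The polynomial $g_0$ has coefficients in $\ZZ_{(\ell)}$ because $2r<\ell$. Dividing by the non-zero rational number $\binom jr(-D/4)^r$, we obtain a linear map $\Lambda_j\to\ZZ_{(\ell)}$ that takes $Q^j$ to $c^{j-2r}g_0(b)$. The positive integers $j-2r$ and $h$ are congruent modulo $\ell-1$, so $c^{j-2r}=c^h$ on $X$. Hence the reduction of $g_0$ lies in $W'$.\\

\noindent$\bullet$ \textbf{Step 2}: \emph{The space $W'$ is stable under $\Omega g:=(b^2-D)g''+(2h+2)bg'$.}

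For $x\in\FF_\ell$, the matrices $\mat1x01$ and $\mat10x1$ send $(a,b,c)$ to
\[
(a,\ b+2ax,\ c+bx+ax^2)\quad\text{and}\quad(a+bx+cx^2,\ b+2cx,\ c),
\]
respectively. Suppose that the translate of some $\varphi\in\calF$ by one of these matrices is a polynomial in $x$ of degree less than $\ell$. By interpolation, each of its coefficients then lies in $\calF$.

Take $g\in W'$. The translate of $c^hg(b)$ by the first matrix has degree at most $2h+2r=e+h<\ell$ in $x$. Using $4ac=b^2-D$, its linear coefficient is $c^{h-1}g_1(b)$ with $g_1:=hbg+(b^2-D)g'/2$. The translate of $c^{h-1}g_1(b)$ by the second matrix has degree at most $2r+1<\ell$ in $x$. Its linear coefficient is $2c^hg_1'(b)=c^h(\Omega g+2hg)$. Therefore, $\Omega g\in W'$.\\

\noindent$\bullet$ \textbf{Step 3}: \emph{Projecting onto the constants.}

We have
\[
\Omega b^n=n(n+2h+1)b^n-Dn(n-1)b^{n-2}.
\]
For $2\leq n\leq2r$, the integer $n(n+2h+1)$ is prime to $\ell$ since $n+2h+1\leq e+h+1<\ell$. So $0$ is a simple eigenvalue of $\Omega$ on $W$. The projection $I$ of $W$ onto the constants with kernel $\Omega W$ is thus a polynomial in $\Omega$, and hence preserves $W'$. From $I\circ\Omega=0$ and $I(1)=1$, we find that $I(b^{2n})=D^n(\frac12)_n/(h+\frac32)_n$. The Chu--Vandermonde identity now gives
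\[
I(g_0)=\sum_{n=0}^r\frac{(-r)_n\,(j-r+\frac12)_n}{(h+\frac32)_n\,n!}=\frac{(h+r+1-j)_r}{(h+\frac32)_r}=\frac{t(t-1)\cdots(t-r+1)}{(h+\frac32)_r}
\]
in $\FF_\ell$, where the last equality uses $h+2r-j=-t(\ell-1)\equiv t\pmod\ell$. This is non-zero because $r\leq t\leq\ell-1$. Therefore, $1\in W'$.
\end{proof}

\subsection{Separating the small weights}

Choose a number field in $\CC$ that contains $K$ and the coefficients of all eigenforms of weight less than $\ell-1$. Let $A$ be the localization of its ring of integers at a prime dividing $\p$, and let $\FF$ be the residue field. These eigenforms have coefficients in $A$; for the constant terms this follows from the von Staudt--Clausen theorem.

\begin{lemma}\label{L:separate}
Let $F$ and $F'$ be eigenforms of weights $2h+2$ and $2h'+2$, where $1\leq h<h'$ and $2h'+3<\ell$. There is an $m\geq1$ prime to $\ell$ for which $m^{-h}a_m(F)$ and $m^{-h'}a_m(F')$ have different images in $\FF$.
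\end{lemma}
\begin{proof}
We recall two facts about the filtration $w(G)$ of a non-zero level one modular form $G$ over $\FF$, cf.~\cite{SD,Katz}. It is non-negative, at most the weight of $G$, and congruent to that weight modulo $\ell-1$. If $\ell\nmid w(G)$, then $w(\theta G)=w(G)+\ell+1$, where $\theta$ multiplies the $m$-th coefficient by $m$.

The reductions of $F$ and $F'$ thus have filtrations $2h+2$ and $2h'+2$. For $0\leq n\leq h'-h$, the integer $2h+2+n(\ell+1)$ is prime to $\ell$ since $0<2h+2+n<\ell$. If the lemma fails, then $\theta^{h'-h+1}F=\theta F'$ over $\FF$. Comparing filtrations gives
\[
2h+2+(h'-h+1)(\ell+1)=2h'+2+(\ell+1).
\]
So $(h'-h)(\ell-1)=0$, which is a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{P:transfer}}

Let $\TT$ be the polynomial ring over $A$ in variables $T_m$ with $\ell\nmid m$. It acts on $H(\Lambda_j\otimes A)$ and on each $H(V_h(A))$. Indeed, by Lemma~\ref{L:iota} these modules embed in complex homology, where the Hecke operators commute.

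By Proposition~\ref{P:cycles}(\ref{P:iii}), we may view $\zeta_j$ as an element of $H(\Lambda_j\otimes A)$. The map $\iota$ embeds $\TT\zeta_j$ in $V_j(A)$, so $\TT\zeta_j$ is a free $A$-module whose rank is the dimension of its complex span. By Lemma~\ref{L:span} and Proposition~\ref{P:cycles}(\ref{P:i}), this rank is at most $n_j$.

Take $h\in J$ with $h\leq R$. Let $\widetilde\zeta_h\in H(V_h(\FF))$ be the reduction of $\zeta_h$, and let $I_h\subseteq\TT$ be its annihilator. The map $\pi_h$ of Lemma~\ref{L:lowering} induces an $A$-linear map $H(\Lambda_j\otimes A)\to H(V_h(\FF))$ that commutes with the $T_m$. By Proposition~\ref{P:cycles}(\ref{P:iii}), it takes $\zeta_j$ to $\widetilde\zeta_h$. Using all these $h$ at once, we obtain a surjection of $\TT$-modules
\[
\TT\zeta_j\longrightarrow\TT/{\textstyle\bigcap_h}I_h .
\]

We claim that the ideals $I_h$ are pairwise comaximal. For an eigenform $F$ of weight $2h+2$, let $\lambda_F\colon\TT\to A$ be the $A$-algebra homomorphism with $T_m\mapsto m^{-h}a_m(F)$. The product of the ideals $\ker\lambda_F$ annihilates $\zeta_h$, so it is contained in $I_h$. The maximal ideal of $A$ is also contained in $I_h$. Every maximal ideal of $\TT$ containing $I_h$ is therefore the kernel of the reduction $\TT\to\FF$ of some $\lambda_F$. By Lemma~\ref{L:separate}, no maximal ideal arises in this way for two values of $h$. This proves the claim.

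The Chinese remainder theorem now gives a surjection from $\TT\zeta_j$ onto $\bigoplus_h\TT\widetilde\zeta_h$. Since $2h+2<\ell$, the $\FF$-vector space $\TT\widetilde\zeta_h$ has dimension at least $n_h(\p)$. The $A$-module $\TT\zeta_j$ is generated by at most $n_j$ elements, so the proposition follows. \qed

\section{Proof of Theorems~\ref{T:main} and~\ref{T:real}}\label{S:proof}

\subsection{Choosing the prime}

\begin{prop}\label{P:recursion}
There is an absolute constant $0<c<1$ such that for all $j\in J$ and all real $R$ with $1\leq R\leq c\sqrt j/\log(Dj)$, we have
\[
n_j\geq\frac12\sum_{h\in J,\ h\leq R}n_h.
\]
\end{prop}
\begin{proof}
The assumption on $R$ implies that $1\leq\log(Dj)\leq c\sqrt j$. By taking $c$ small, we may thus assume that $j$ exceeds any given absolute constant.

Let $w$ be the order of $\chi$. We have $w\leq D^{O(1)}$, and every prime $\ell\nmid w$ is unramified in $K$. Let $\calP$ be the set of primes $\ell\nmid6Dw$ that satisfy
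\[
\sqrt j\leq\ell-1\leq\sqrt{2j}\quad\text{and}\quad R\leq e\leq\ell-2-R,
\]
with $t$ and $e$ as in (\ref{E:te}). Such a prime has $(\ell-1)/2\leq t\leq\ell-1$ and $2R+3<\ell$, so Proposition~\ref{P:transfer} applies to it. We claim that
\begin{equation}\label{E:primes}
\sum_{\ell\in\calP}\log\ell\geq\sqrt j/3.
\end{equation}

Set $M:=\sqrt j$ and let $m$ run over the integers in $[M,\sqrt2M]$. For $n\geq1$, the second derivative of $nj/x$ on this interval is comparable to $n/M$. Van der Corput's estimate \cite[Theorem~2.2]{GK} gives $\sum_me^{2\pi inj/m}=O(\sqrt{nM})$. By the Erd\H os--Tur\'an inequality \cite[Corollary~1.1]{Mont} with frequencies $n\leq M^{1/3}$, there are $O(R+M^{2/3})$ values of $m$ for which $j/m$ is within $2R/M$ of an integer. These include every $m=\ell-1$ for which the condition on $e$ fails. The prime number theorem now shows that
\[
\sum_{\ell\in\calP}\log\ell\geq(\sqrt2-1+o(1))\sqrt j-O\big((R+j^{1/3})\log j+\log D\big).
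\]
The last term is $O(c\sqrt j+j^{1/3}\log j)$, so (\ref{E:primes}) holds for small $c$.

Take $h\in J$ with $h\leq R$. Consider the matrix whose rows are the coefficients of the polynomials $4m^hb_h\,\iota(T_m\zeta_h)$ with $1\leq m\leq2h+2$. It has rank $n_h$ by Lemmas~\ref{L:iota} and~\ref{L:span}. By Lemma~\ref{L:size}(\ref{L:size ii}) and Proposition~\ref{P:cycles}(\ref{P:ii}), its entries lie in $\OO_K$ and their conjugates have absolute value at most $(Dh)^{O(h)}$. Choose a non-zero $n_h\times n_h$ minor $\Delta_h$. Each conjugate of $\Delta_h$ has absolute value at most $(Dj)^{O(Rn_h)}$. For a prime $\p$ of $\OO_K$ dividing some $\ell\in\calP$, the Smith normal form over the localization at $\p$ shows that
\begin{equation}\label{E:drop}
n_h(\p)\geq n_h-v_\p(\Delta_h).
\end{equation}

Set $\Delta:=\prod_h\Delta_h$ and $\Sigma:=\sum_hn_h$. With $\p$ running over the primes that divide an element of $\calP$, we have
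\[
\sum_\p v_\p(\Delta)\log N\p\leq\log|N_{K/\QQ}(\Delta)|\leq C_1[K:\QQ]\,R\log(Dj)\,\Sigma\leq C_1c\,[K:\QQ]\sqrt j\,\Sigma
\]
for an absolute constant $C_1$. The primes of $\calP$ are unramified in $K$, so (\ref{E:primes}) gives $\sum_\p\log N\p\geq[K:\QQ]\sqrt j/3$. Hence some $\p$ satisfies $v_\p(\Delta)\leq3C_1c\,\Sigma$, which is at most $\Sigma/2$ for small $c$. For this $\p$, Proposition~\ref{P:transfer} and (\ref{E:drop}) give $n_j\geq\Sigma-v_\p(\Delta)\geq\Sigma/2$.
\end{proof}

\subsection{Iteration}

Take $k$ as in Theorem~\ref{T:main} or Theorem~\ref{T:real}, and write $k=2j+2$ with $j\in J$. Set $B:=8\log(Dj)/c$. For real $0<x\leq j$, define
\[
\mu(x):=\min\{n_h:h\in J,\ x\leq h\leq j\}.
\]
The function $\mu$ is non-decreasing and satisfies $\mu(x)\geq1$ and $\mu(j)=n_j$. We claim that
\begin{equation}\label{E:mu}
\mu(x)\geq y\,\mu(y),\quad\text{where }y:=\sqrt x/B.
\end{equation}

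If $y\leq1$, then $\mu(y)$ is the least value of $\mu$ and the claim is clear. Suppose that $y>1$ and take any $j'\in J$ with $x\leq j'\leq j$. We have $8y\leq c\sqrt{j'}/\log(Dj')$, so Proposition~\ref{P:recursion} applies to $j'$ with $R=8y$. The interval $[y,8y]$ contains at least $2y$ elements $h$ of $J$. Each is at most $j$ and so satisfies $n_h\geq\mu(y)$. Hence $n_{j'}\geq y\mu(y)$, which proves the claim.

Define $x_0:=j$ and $x_{n+1}:=\sqrt{x_n}/B$, so that $x_n=B^{-2}(B^2j)^{2^{-n}}$. Applying (\ref{E:mu}) $s$ times gives
\[
N(k,\chi)+1=\mu(x_0)\geq x_1\cdots x_s=B^{-2s}(B^2j)^{1-2^{-s}}\geq\frac{j^{1-2^{-s}}}{B^{2s-1}}.
\]
We have $j\geq k/4$ and $B=O(\log(Dk))$, and $D=q^2$ for a Dirichlet character. Both theorems follow. \qed

\end{document}
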